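\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\title{Hodge systoles and collapsing of Calabi-Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Def}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}
\maketitle

\begin{abstract}
For any non-rigid Calabi-Yau threefold, we bound the Weil-Petersson average of $\log(1/\sys)$ by a ratio of two Chern numbers of the moduli space, where $\sys$ is the smallest Hodge norm of a nonzero integral class in $H^3$. If the moduli space has no cuspidal boundary divisor at finite distance, the bound depends only on $h^{2,1}$. This is an odd degree counterpart of the boundedness conjecture for Calabi-Yau threefolds. It limits SYZ collapsing on most of the moduli space, uniformly in the K\"ahler class.
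\end{abstract}

\section{Introduction}

By a \emph{Calabi-Yau (CY) threefold} we mean a projective threefold $X$ with $K_X\simeq \mathcal{O}_X$ and $H^1(X,\mathcal{O}_X)=0$, smooth unless stated otherwise. We assume throughout that $h=h^{2,1}(X)\geq 1$. The lattice $\Lambda=H^3(X,\Z)/\text{torsion}$ has rank $2h+2$, and carries the unimodular intersection form $Q$. Since all of $H^3$ is primitive, the $L^2$-norm $\norm{\gamma}$ of the harmonic representative of a class $\gamma$ is the same for every K\"ahler metric. We define the \emph{Hodge systole}
\[
\sys(X)=\min_{0\neq\gamma\in\Lambda}\norm{\gamma}.
\]

By the work of Li \cite{Li} and Blum-Liu \cite{BlumLiu}, near a maximal degeneration most of the volume of a CY manifold is fibred by special Lagrangian tori. These tori collapse, and their class forces $\sys(X)\to 0$. That theorem concerns one degeneration at a time. The collapsing picture of Kontsevich-Soibelman \cite{KS} arose from a conjectural compactness principle for all CY manifolds together, and this is closely tied to the following question.

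\begin{conj}\label{conj:Yau}
(Yau) There are only finitely many deformation types of CY threefolds.
\end{conj}

We recall the parts of the picture which motivate this paper.

\begin{enumerate}
\item Recent work addresses bounds on the Hodge numbers \cite{Xu}, finiteness for a fixed underlying six-manifold \cite{BoundI,BoundII}, and deformation finiteness for non-collapsed K\"ahler metrics \cite{Noncollapsed}. A metric approach to Conj. \ref{conj:Yau} would need every deformation type to contain a member which is not too collapsed. In particular, a moduli space should not lie entirely in the regime where short vanishing cycles are present.

\item Boundedness can itself be phrased through short vectors. Suppose $b_2(X)=1$, with ample generator $L$ of degree $d=(L^3)$. For a K\"ahler metric of unit volume, the generator of $H^4(X,\Z)/\text{torsion}$ has norm $3^{-1/2}(6/d)^{1/3}$. Thus $d$ is bounded exactly when some K\"ahler class keeps the lattice $H^{even}$ uniformly free of short vectors. Mirror symmetry suggests the parallel statement, that some complex structure keeps $H^3$ uniformly free of short vectors.
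\end{enumerate}

We study this parallel statement. Let $M$ be the connected component containing $(X,L)$ of the coarse moduli space of polarised CY threefolds, and let $\omega$ be the Weil-Petersson form. On a compactified level cover $\bar S$ of $M$, we have the canonical extensions $\lambda=F^3\subset F^2$ of the Hodge bundles (see Section \ref{sec:moduli}). We define the \emph{slope} of $M$ as the rational number
\[
s(M)=\frac{c_1(F^2)\cdot\lambda^{h-1}}{(\lambda^h)}.
\]

\begin{thm}\label{thm:main}
For every CY threefold with $h=h^{2,1}\geq 1$,
\[
\frac{1}{\int_M\omega^h}\int_M \max\Big(0,\log\frac{1}{\sys}\Big)\,\omega^h\leq 18h\,(s(M)+2).
\]
\end{thm}

Neither the degree of $L$ nor the volume of $M$ appears in the bound. Our second theorem controls the slope, up to one boundary term. Let $\bar M$ be the compactification of $M$ induced by $\bar S$.

\begin{Def}\label{Def:immersed}
A boundary divisor of $\bar M$ is \emph{immersed} if the following holds at a general point, in coordinates $(z,w)\in\C\times\C^{h-1}$ in which the divisor is $\{z=0\}$. For some $k\geq1$, the threefolds with moduli $(t^k,w)$, $t\neq 0$, are the fibres of a flat projective family over a neighbourhood $B$ of $(t,w)=0$. Its central fibre $X_0$ is a CY threefold with canonical singularities, and the Kodaira-Spencer map $T_0B\to \mathrm{Ext}^1(\Omega^1_{X_0},\mathcal{O}_{X_0})$ is injective.

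We call $M$ \emph{non-cuspidal} if every boundary divisor $D\subset\bar S$ at finite Weil-Petersson distance, with $D\cdot\lambda^{h-1}>0$, has immersed image in $\bar M$.
\end{Def}

\begin{rmk}
Degenerations at finite distance have limits with canonical singularities \cite{Wang,Tosatti,Takayama}. The content of Def. \ref{Def:immersed} is that the branch of the Kuranishi space of $X_0$ swept out by $M$ should be smooth at a general point of the divisor. The whole Kuranishi space is smooth when $X_0$ is terminal, for instance nodal \cite{Namikawa}. We do not know whether a cuspidal moduli space exists.
\end{rmk}

In Section \ref{sec:slope} we define a number $R(M)\geq 0$, which measures the ramification of the period map along the boundary.

\begin{thm}\label{thm:slope}
Put $s_h=(h+1)(1+|Sp_{2h+2}(\mathbb{F}_3)|)$. Then $s(M)\leq s_h+R(M)$. If $M$ is non-cuspidal, then $R(M)=0$.
\end{thm}

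\begin{cor}\label{cor:main}
Put $A_h=18h(s_h+2)$, and let $M$ be any non-cuspidal moduli space of CY threefolds with $h^{2,1}=h\geq1$.
\begin{enumerate}
\item Some member of $M$ has $\sys\geq e^{-A_h}$. Hence the period images of all such $M$ meet one compact subset of the arithmetic quotient of the period domain.
\item For $0<\epsilon<1$, the members with $\sys<\epsilon$ fill a proportion at most $A_h/|\log\epsilon|$ of the Weil-Petersson volume.
\end{enumerate}
\end{cor}

In Section \ref{sec:collapsing} we show that a lower bound on $\sys$ bounds the volume of SYZ fibres from below, in every K\"ahler class. It also excludes the product limits associated with degenerations whose essential skeleton has dimension $1$, $2$ or $3$.

\begin{rmk}\label{rmk:general}
For general variations of Hodge structure, Chern numbers give no such control. Consider the products $E_1\times E_2$ of elliptic curves with $j(E_1)j(E_2)=c$. Both factors vary, and the degrees of the Hodge bundles do not depend on $c$. However, in every member one factor has $|j|\geq|c|^{1/2}$, so $H^1$ contains an integral class with $\norm{\gamma}^2=O(1/\log|c|)$ as $c\to\infty$. For CY threefolds the derivatives of the holomorphic volume form span $F^2$, and we use this through the coercivity estimate in Lemma \ref{lem:coercive}.
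\end{rmk}

\begin{rmk}
We do not prove Conj. \ref{conj:Yau}. The method gives nothing for rigid threefolds, and we have no bound on $R(M)$ in the cuspidal case. Moreover a lower bound on $\sys$ is not known to give a non-collapsed Ricci-flat metric: collapsing along complex directions, and collapsing at several scales, are not treated here.
\end{rmk}

Proving non-divergence in the space of lattices from a drift inequality is the method of Margulis functions, see Eskin-Margulis \cite{EskinMargulis}. Our function is built from the canonical filtration of Stuhler \cite{Stuhler} and Grayson \cite{Grayson}. Lemma \ref{lem:Forni} is a form of the variational formula of Kontsevich and Forni \cite{Forni}. The closest statement to Thm. \ref{thm:main} that we know is the matrix lemma for abelian varieties over number fields (see Autissier \cite{Autissier}), where an average over complex embeddings is bounded by the Faltings height. The curvature identities in Section \ref{sec:Higgs} belong to special geometry \cite{Strominger}, and Chern-Weil integrals for $\omega$ were studied by Lu-Sun \cite{LuSun}.

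\medskip
\textbf{Organisation}. Section \ref{sec:background} collects background on Hodge bundles and Euclidean lattices. In Section \ref{sec:instability} we derive a differential inequality for the instability of $\Lambda$, and integrate it to prove Thm. \ref{thm:main}. Section \ref{sec:slope} proves Thm. \ref{thm:slope} and Cor. \ref{cor:main}. The metric consequences are in Section \ref{sec:collapsing}.

\section{Hodge bundles and Euclidean lattices}\label{sec:background}

\subsection{Moduli space and canonical extensions}\label{sec:moduli}

The space $M$ is quasi-projective \cite{Viehweg}. Deformations of $X$ are unobstructed by the Bogomolov-Tian-Todorov theorem, and they preserve $L$ since $H^2(X,\mathcal{O}_X)=0$. Thus $M$ is locally a finite quotient of the smooth $h$-dimensional Kuranishi space.

Let $S$ be a connected component of the cover of $M$ defined by level $3$ structures on $\Lambda$. A polarised automorphism fixing the level structure acts trivially on $\Lambda$ by Serre's lemma, hence trivially on the Kuranishi space by local Torelli. So $S$ is a smooth quasi-projective variety, carrying a polarised integral variation of Hodge structure with fibre $\Lambda$. We have $M=S/G$, where $G$ is a subquotient of $Sp_{2h+2}(\mathbb{F}_3)$ acting faithfully on $S$. Each element of $G$ pulls back the variation to an isomorphic one.

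We fix a $G$-equivariant smooth projective compactification $\bar S$ with simple normal crossing boundary, and write $\pi:\bar S\to\bar M=\bar S/G$. The local monodromies are quasi-unipotent and trivial modulo $3$, hence unipotent. The Hodge bundles $F^p$ therefore have canonical extensions to $\bar S$. The Weil-Petersson form $\omega$ is the first Chern form of the Hodge metric on $\lambda=F^3$.

\begin{thm}\label{thm:CKS}
\cite{Schmid,CKS,Kollar,Kawamata} Consider a polarised variation of Hodge structure on the complement of a simple normal crossing divisor in a projective manifold, with unipotent local monodromy.
\begin{enumerate}
\item The curvature forms of the Hodge bundles are bounded with respect to a metric of Poincar\'e type. Local sections of the canonical extensions, and of their duals, have Hodge norms of at most polylogarithmic growth.
\item Top degree products of Chern forms of the Hodge bundles are integrable, and their integrals are the corresponding Chern numbers of the canonical extensions.
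\item The canonical extension of the smallest nonzero $F^p$ is nef.
\end{enumerate}
\end{thm}

In particular $\lambda$ is nef, and $(\lambda^h)=\int_S\omega^h>0$. Averages over $M$ and over $S$ agree, so we will work on $S$.

\subsection{Higgs field and Yukawa coupling}\label{sec:Higgs}

Write $E_p=H^{3-p,p}$ for $0\leq p\leq 3$. These bundles are mutually orthogonal for the Hodge metric $\langle\cdot,\cdot\rangle$, which we take to be linear in the first variable. For linear maps, $|\cdot|$ denotes the Hilbert-Schmidt norm and $\norm{\cdot}_{op}$ the operator norm. The Gauss-Manin connection decomposes as
\[
\nabla=\mathcal{D}+\theta+\theta^*,
\]
where $\mathcal{D}$ is the Chern connection of $\bigoplus E_p$, and the Higgs field $\theta:E_p\to E_{p+1}\otimes\Omega^1_S$ is holomorphic. In local coordinates, the components $\theta_i=\theta(\partial/\partial z_i)$ commute with each other.

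At any given point we choose coordinates with $\omega=\frac{\sqrt{-1}}{2\pi}\sum dz_i\wedge d\bar z_i$, and we put $\Delta=\sum\partial_i\partial_{\bar i}$. This is a constant multiple of the Laplacian of the K\"ahler metric $\omega$. For a unit vector $\Omega\in E_0$, the Kodaira-Spencer isomorphism $T_S\simeq\mathrm{Hom}(E_0,E_1)$ says that
\begin{equation}\label{eqn:frame}
\chi_i=\theta_i\Omega\quad(1\leq i\leq h)\quad\text{is an orthonormal basis of }E_1.
\end{equation}
Let $Y=\sum_i\big|\theta_i|_{E_1}\big|^2$ be the squared norm of the Yukawa coupling. The map $\theta_i|_{E_2}$ is dual to $\theta_i|_{E_0}$, so
\[
|\theta|^2:=\sum_i|\theta_i|^2=2h+Y.
\]
The curvature of $\mathcal{D}$ in the direction $(i,\bar i)$ is $\theta_i^*\theta_i-\theta_i\theta_i^*$. Its trace on $E_0\oplus E_1$, summed over $i$, equals $Y$. Hence $Y\omega^h=h\,c_1(F^2)\wedge\omega^{h-1}$, and Thm. \ref{thm:CKS} gives
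\begin{equation}\label{eqn:energy}
\int_S|\theta|^2\omega^h=h\,(s(M)+2)\int_S\omega^h.
\end{equation}

\subsection{Canonical filtration of a lattice}\label{sec:lattice}

We follow \cite{Stuhler,Grayson}. For a primitive sublattice $W$ of a Euclidean lattice $\Lambda$ of rank $r$, put $\deg W=-\log\mathrm{covol}(W)$. The \emph{canonical polygon} is the least concave function on $[0,r]$ lying above all the points $(\rk W,\deg W)$. We denote its slopes on the successive unit intervals by $x_1\geq\dots\geq x_r$, and call $\Lambda$ \emph{semistable} if they are all equal. The vertices of the polygon come from a flag of primitive sublattices
\[
0=W_0\subset W_1\subset\dots\subset W_k=\Lambda.
\]
This is the unique flag whose quotients $W_j/W_{j-1}$, with the quotient metrics, are semistable with strictly decreasing slopes $\mu_1>\dots>\mu_k$. The canonical flag of the dual lattice consists of the annihilators of the $W_j$, and has the opposite slopes.

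Let $V_j$ be the orthogonal complement of $W_{j-1}\otimes\R$ in $W_j\otimes\R$. Let $\xi$ be the self-adjoint endomorphism acting by $\mu_j$ on $V_j$. We define the \emph{instability}
\[
\Phi=\frac12|\xi|^2=\frac12\sum_{l=1}^r x_l^2 .
\]
Sublattices of rank one show that
\begin{equation}\label{eqn:sys}
\log(1/\sys)\leq x_1 .
\end{equation}

Now let $\Lambda$ be the period lattice of a CY threefold. The form $Q$ is an isometry from $\Lambda$ to its dual lattice. Thus $\deg\Lambda=0$, the endomorphism $\xi$ is skew for $Q$, and $\norm{\xi}_{op}=x_1\geq0$. Being also self-adjoint, $\xi$ anticommutes with the Weil operator. The eigenspaces of the Weil operator are $E_0\oplus E_2$ and $E_1\oplus E_3$, so \emph{$\xi$ exchanges these two subspaces}.

\section{Instability of the period lattice}\label{sec:instability}

\subsection{Covolume of a flat sublattice}

\begin{lem}\label{lem:Forni}
Let $W\subset\Lambda$ be a locally constant sublattice, and let $\Pi$ be the orthogonal projection onto its span. Then
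\[
\Delta\deg W=-\sum_i|[\theta_i,\Pi]|^2 .
\]
\end{lem}

\begin{proof}
Let $w$ be the wedge product of a basis of $W$, so that $\deg W=-\log\norm{w}$. We let $\theta_i$ act as a derivation on the exterior power. Since $w$ is flat, $\mathcal{D}_iw=-\theta_iw$ and $\mathcal{D}_{\bar i}w=-\theta_i^*w$. Using $\mathcal{D}_{\bar i}\theta_i=0$, we get
\begin{equation}\label{eqn:firstvariation}
\partial_i\norm{w}^2=-2\langle\theta_iw,w\rangle,\qquad
\partial_{\bar i}\partial_i\norm{w}^2=2\norm{\theta_iw}^2+2\norm{\theta_i^*w}^2 .
\end{equation}
Rescale $w$ by a constant so that $\norm{w}=1$ at the given point. Then
\[
\partial_{\bar i}\partial_i\log\norm{w}
=\big(\norm{\theta_iw}^2-|\langle\theta_iw,w\rangle|^2\big)
+\big(\norm{\theta_i^*w}^2-|\langle\theta_i^*w,w\rangle|^2\big).
\]
Expanding in an orthonormal basis adapted to $W$, the two brackets are $|(1-\Pi)\theta_i\Pi|^2$ and $|\Pi\theta_i(1-\Pi)|^2$. Their sum is $|[\theta_i,\Pi]|^2$.
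\end{proof}

\subsection{A coercivity estimate}

The Yukawa coupling may vanish, and it is unbounded near a conifold divisor. It is therefore essential that the constant in the next lemma does not depend on it.

\begin{lem}\label{lem:coercive}
Let $\xi$ be a real self-adjoint endomorphism exchanging $E_0\oplus E_2$ and $E_1\oplus E_3$. Then
\[
\norm{\xi}_{op}^2\leq 9\sum_i|[\theta_i,\xi]|^2 .
\]
\end{lem}

\begin{proof}
Put $T_i=[\theta_i,\xi]$ and $\sigma^2=\sum|T_i|^2$. Write $\xi_{qp}:E_p\to E_q$ for the blocks of $\xi$, so $\xi_{pq}=\xi_{qp}^*$. With the frame (\ref{eqn:frame}), set
\[
a=\xi_{10}\Omega=\sum a_i\chi_i,\qquad b=\xi_{21},\qquad c=\xi_{03},\qquad \theta_a=\sum a_i\theta_i|_{E_1}.
\]
We examine four blocks of $T_i$.

\begin{enumerate}
\item The block $E_0\to E_0$ is multiplication by $-\langle\chi_i,a\rangle$. Summing over $i$ gives $\norm{a}\leq\sigma$.

\item The block $E_3\to E_1$ is $\theta_ic$. Since $\theta_i$ is isometric on $E_0$, we get $\norm{c}_{op}\leq\sigma$.

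\item The block $E_0\to E_2$ sends $\Omega$ to $\theta_ia-b\chi_i$. The $\theta_i$ commute, so $\theta_ia=\theta_a\chi_i$. Summing over $i$ gives $|\theta_a-b|\leq\sigma$.

\item The block $E_1\to E_1$ is $u\mapsto\langle u,a\rangle\chi_i-b^*\theta_iu$. Hence the corresponding block of $\sum a_iT_i$ is $u\mapsto\langle u,a\rangle a-b^*\theta_au$. By Cauchy-Schwarz its norm is at most $\norm{a}\sigma$, so
\[
\norm{b^*\theta_a}_{op}\leq\norm{a}^2+\norm{a}\sigma\leq2\sigma^2 .
\]
\end{enumerate}

The last two items give
\[
\norm{b}_{op}^2=\norm{b^*b}_{op}\leq2\sigma^2+\sigma\norm{b}_{op},
\]
whence $\norm{b}_{op}\leq2\sigma$.

We now split $\xi$ into two parts. The first exchanges $E_0$ with $E_1$, and $E_2$ with $E_3$. Since $\xi$ is real, these two exchanges are complex conjugate, so this part has operator norm $\norm{a}\leq\sigma$. The second exchanges $E_1$ with $E_2$, and $E_0$ with $E_3$. It has operator norm $\max(\norm{b}_{op},\norm{c}_{op})\leq2\sigma$. Thus $\norm{\xi}_{op}\leq3\sigma$.
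\end{proof}

\subsection{The drift inequality}

The function $\Phi$ need not be smooth where the canonical flag changes. For continuous functions $u,f$, we say that $\Delta u\leq f$ \emph{in the barrier sense} if near each point $p$ there is a smooth function $U\geq u$, with $U(p)=u(p)$ and $\Delta U(p)\leq f(p)$. Then $u$ is a viscosity supersolution, so the inequality also holds in the sense of distributions \cite{Ishii}.

\begin{prop}\label{prop:drift}
The functions $x_1$ and $\Phi$ are continuous on $S$, and in the barrier sense
\[
\Delta\Phi\leq|\theta|^2-\frac{x_1}{18}.
\]
\end{prop}

\begin{proof}
Fix a point, take coordinates $z$ centred there as in Section \ref{sec:Higgs}, and trivialise $\Lambda$ nearby. The symbols $W_j,V_j,\mu_j,\xi$ refer to $z=0$. Let $\Pi_j$ be the orthogonal projection onto the span of $W_j$, and let $\theta_i^{jl}:V_l\otimes\C\to V_j\otimes\C$ be the blocks of $\theta_i$, both at $z=0$.

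\begin{enumerate}
\item Let $\Lambda_j=W_j/W_{j-1}$. Its quotient metric at $z$ is obtained from the one at $0$ by a positive self-adjoint endomorphism $A_j(z)$ of $V_j$, depending smoothly on $z$. Let $\sigma_{j,1}\geq\sigma_{j,2}\geq\dots$ be the eigenvalues of $-\frac12\log A_j(z)$. Since $\Lambda_j$ is semistable at $0$, any primitive $W\subset\Lambda_j$ of rank $m$ satisfies
\[
\deg_zW\leq\deg_0W+\sum_{l\leq m}\sigma_{j,l}\leq m\mu_j+\sum_{l\leq m}\sigma_{j,l},
\]
with equality for $W=\Lambda_j$. The right hand side is concave in $m$, so it bounds the canonical polygon of $\Lambda_j$ at $z$.

Write the slopes of this polygon as $\mu_j+y_{j,l}$. We have shown that $(y_{j,l})_l$ is majorised by $(\sigma_{j,l})_l$. Consequently $y_{j,l}\to0$ as $z\to0$, and
\[
\sum_ly_{j,l}^2\leq\sum_l\sigma_{j,l}^2=\frac14|\log A_j(z)|^2 .
\]

\item For small $z$, every slope of $\Lambda_j$ exceeds every slope of $\Lambda_{j+1}$. The canonical flags of the $\Lambda_j$ therefore concatenate to the canonical flag of $\Lambda$, whose slopes are the numbers $\mu_j+y_{j,l}$. This proves continuity.

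We have $\sum_ly_{j,l}=\deg_z\Lambda_j-\deg_0\Lambda_j$. Expanding the squares in $\Phi$, and summing by parts using $\deg\Lambda=0$, we find $\Phi\leq U$, where
\[
U(z)=\Phi(0)+\sum_{j<k}(\mu_j-\mu_{j+1})(\deg_zW_j-\deg_0W_j)+\frac18\sum_j|\log A_j(z)|^2 .
\]
The function $U$ is smooth, and $U(0)=\Phi(0)$.

\item To first order, the quotient metric on $\Lambda_j$ agrees with the restriction of the metric to the fixed subspace $V_j$. Applying the first formula of (\ref{eqn:firstvariation}) to flat vectors gives
\[
\log A_j(z)=-2\sum_i\big(z_i\theta_i^{jj}+\bar z_i(\theta_i^{jj})^*\big)+O(|z|^2).
\]
At $z=0$ the last term of $U$ thus has Laplacian $\sum_{i,j}|\theta_i^{jj}|^2\leq|\theta|^2$.

\item By Lemma \ref{lem:Forni}, the middle term of $U$ has Laplacian $-\mathcal{E}$ at $z=0$, where
\[
\mathcal{E}=\sum_i\sum_{j<k}(\mu_j-\mu_{j+1})|[\theta_i,\Pi_j]|^2
=\sum_i\sum_{j,l}|\mu_j-\mu_l|\,|\theta_i^{jl}|^2 .
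\]
If $x_1=0$, then $\mathcal{E}=0$ and we are done. Otherwise we use $|\mu_j-\mu_l|\leq2x_1$ and Lemma \ref{lem:coercive} to get
\[
\mathcal{E}\geq\frac{1}{2x_1}\sum_i\sum_{j,l}|\mu_j-\mu_l|^2|\theta_i^{jl}|^2
=\frac{1}{2x_1}\sum_i|[\theta_i,\xi]|^2\geq\frac{x_1}{18}.
\]
Together with Step 3, this gives $\Delta U(0)\leq|\theta|^2-x_1/18$. \qedhere
\end{enumerate}
\end{proof}

\subsection{Integration over the moduli space}

\begin{proof}[Proof of Thm. \ref{thm:main}]
Choose defining sections $s_D$ for the boundary divisors of $\bar S$, and Hermitian metrics with $|s_D|<e^{-1}$. Put $\rho=\sum_D\log(-\log|s_D|^2)$. Both $\sqrt{-1}\partial\bar\partial\rho$ and $\sqrt{-1}\partial\rho\wedge\bar\partial\rho$ are bounded with respect to a Poincar\'e type metric $\omega_P$, which has finite volume.

Let $\eta:\R\to[0,1]$ be smooth and decreasing, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. The compactly supported functions $\eta_m=\eta(\rho-m)$ increase to $1$. Since $\omega\leq C\omega_P$ by Thm. \ref{thm:CKS},
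\begin{equation}\label{eqn:cutoff}
\int_S|\Delta\eta_m|\,\omega^h\leq C'\int_{\{\rho\geq m\}}\omega_P^h\to0,\qquad m\to\infty.
\end{equation}

For $T>0$ put $\Phi_T=T(1-e^{-\Phi/T})$. This is an increasing concave function of $\Phi$, with $0\leq\Phi_T\leq T$. Applying the same function to the barriers in Prop. \ref{prop:drift}, we get
\[
\Delta\Phi_T\leq|\theta|^2-\frac{1}{18}e^{-\Phi/T}x_1
\]
in the barrier sense. Testing against $\eta_m$ gives
\[
\frac1{18}\int_S\eta_me^{-\Phi/T}x_1\,\omega^h\leq\int_S|\theta|^2\omega^h+T\int_S|\Delta\eta_m|\,\omega^h .
\]
Let $m\to\infty$, and then $T\to\infty$. By (\ref{eqn:cutoff}), monotone convergence and (\ref{eqn:energy}),
\[
\int_Sx_1\,\omega^h\leq18h\,(s(M)+2)\int_S\omega^h .
\]
The theorem follows from (\ref{eqn:sys}) and $x_1\geq0$.
\end{proof}

\section{The slope of the moduli space}\label{sec:slope}

\subsection{Ramification and the canonical class}

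The Kodaira-Spencer isomorphism extends to a map of vector bundles of rank $h$ on $\bar S$,
\begin{equation}\label{eqn:logKS}
T_{\bar S}(-\log\partial S)\otimes\lambda\to F^2/F^3,\qquad \partial S=\bar S\setminus S.
\end{equation}
For a boundary divisor $D$, let $m_D\geq0$ be the vanishing order of its determinant along $D$. For any prime divisor $D\subset\bar S$, let $e_D$ be the ramification index of $\pi$ along $D$. We define
\[
R(M)=\frac{1}{(\lambda^h)}\sum_{D\subset\partial S}\max(m_D-e_D,0)\;D\cdot\lambda^{h-1}.
\]

\begin{prop}\label{prop:slope}
We have $s(M)\leq(h+1)(1+|G|)+R(M)$.
\end{prop}

\begin{proof}
\begin{enumerate}
\item Take the determinant of (\ref{eqn:logKS}), and use $K_{\bar S}=\pi^*K_{\bar M}+\sum(e_D-1)D$. This gives
\[
c_1(F^2)=(h+1)\lambda-\pi^*K_{\bar M}+\sum_{D\subset\partial S}(m_D-e_D)D-\sum_{D\not\subset\partial S}(e_D-1)D .
\]
Since $\lambda$ is nef,
\[
s(M)\leq h+1-\frac{\pi^*K_{\bar M}\cdot\lambda^{h-1}}{(\lambda^h)}+R(M).
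\]

\item Let $H$ be the norm of $\lambda$ under $\pi$, a line bundle on the normal variety $\bar M$. Since $g^*\lambda\simeq\lambda$ for $g\in G$, we have $\pi^*H\simeq\lambda^{\otimes|G|}$. So $H$ is nef and big.

Let $M'\to\bar M$ be a resolution. By Kawamata-Viehweg vanishing, for $m\geq1$ the number $h^0(M',K_{M'}+mH)$ is a polynomial in $m$ of degree exactly $h$. It is therefore nonzero for some $1\leq m\leq h+1$. Pushing forward, $K_{\bar M}+mH$ is linearly equivalent to an effective divisor. Hence
\[
-\pi^*K_{\bar M}\cdot\lambda^{h-1}\leq(h+1)|G|\,(\lambda^h),
\]
and the claim follows from Step 1. \qedhere
\end{enumerate}
\end{proof}

\subsection{Divisors at infinite distance}

Let $N$ be the logarithm of the monodromy around a boundary divisor $D$. By Wang's criterion \cite{Wang}, a transversal disc at a general point of $D$ has its centre at finite distance if and only if $N$ kills the limiting line $F^3$. This is the meaning of finite distance in Def. \ref{Def:immersed}.

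\begin{lem}\label{lem:infinite}
If $D$ is at infinite distance and $D\cdot\lambda^{h-1}>0$, then $m_D=0$.
\end{lem}

\begin{proof}
Take coordinates $(\zeta,w)$ at a general point of $D=\{\zeta=0\}$. Let $\mathcal{W}_\bullet$ be the weight filtration of the limiting mixed Hodge structure \cite{Schmid}, with Deligne splitting $\bigoplus I^{p,q}$. A generator $\Omega$ of $F^3$ lies in some $I^{3,q}$. By assumption $N\Omega\in I^{2,q-1}$ is nonzero. So (\ref{eqn:logKS}) sends $\zeta\partial_\zeta\otimes\Omega$ to a nonzero element of $F^2/F^3$, lying in the image of $\mathcal{W}_{q+1}$. For $h=1$ this finishes the proof.

In general, $\mathrm{gr}^{\mathcal{W}}_{q+3}$ is a polarisable variation of Hodge structure on the open stratum of $D$, and the canonical extension of its line $F^3$ is $\lambda|_D$ (see \cite{Kawamata}). By Thm. \ref{thm:CKS}, $D\cdot\lambda^{h-1}$ is the integral of the top power of the Chern form of this line. This is positive, so at a general point the Higgs field
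\[
T_D\otimes\lambda\to\mathrm{gr}_F^2\,\mathrm{gr}^{\mathcal{W}}_{q+3}
\]
is injective. Thus (\ref{eqn:logKS}) sends the $h-1$ vectors $\partial_{w_i}\otimes\Omega$ into the image of $\mathcal{W}_{q+3}$, and their images are independent modulo lower weights. Together with the image of $\zeta\partial_\zeta\otimes\Omega$ they form a basis.
\end{proof}

\subsection{Divisors at finite distance}

We need a form of the infinitesimal Torelli theorem which is uniform up to a singular fibre.

\begin{lem}\label{lem:Torelli}
Let $\mathcal{X}\to B$ be a family as in Def. \ref{Def:immersed}. Then at the points $(t,0)$ with $t\neq0$ small, $\omega$ is bounded below by a fixed positive multiple of the Euclidean metric of $B$.
\end{lem}

\begin{proof}
Suppose not. Then there are $t_j\to0$ and Euclidean unit vectors $v_j\in T_{(t_j,0)}B$, with $v_j\to v\neq0$ and $|v_j|_\omega\to0$. Let $X_j$ be the fibre over $(t_j,0)$, and let $X_0^{reg}$ be the smooth locus of $X_0$. We equip all fibres with the Fubini-Study metric of a relative projective embedding. Convergence will mean convergence on compact subsets of the locus where $\mathcal{X}\to B$ is smooth.

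\begin{enumerate}
\item Since $K_{X_0}$ is trivial and $H^1(X_0,\mathcal{O})=0$, after shrinking $B$ the relative canonical bundle has a generator $\Omega$. The norms $\norm{\Omega|_{X_j}}$ are bounded, because $X_0$ has canonical singularities \cite[Appendix B]{RongZhang}.

Represent the Kodaira-Spencer class of $v_j$ by the $T_{X_j}$-valued $(0,1)$-form $\kappa_j'$ whose contraction with $\Omega$ is harmonic. The $L^2$-norm of this contraction is its Hodge norm, a constant multiple of $|v_j|_\omega\norm{\Omega|_{X_j}}$, which tends to zero. By interior elliptic estimates, $\kappa_j'\to0$ locally uniformly.

\item Choose a smooth horizontal $(1,0)$-distribution on the smooth locus of $\mathcal{X}\to B$. It gives another representative $\kappa_j$ of the same class. These forms converge to a form $\kappa$ on $X_0^{reg}$, which represents the restriction of the Kodaira-Spencer class of $v$. We write
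\[
\kappa_j-\kappa_j'=\bar\partial Z_j
\]
for a smooth $(1,0)$-vector field $Z_j$ on $X_j$.

\item We claim that the $Z_j$ are locally uniformly bounded.

First, $H^0(X_0,T_{X_0})=0$. Indeed $X_0$ is not uniruled, so $\mathrm{Aut}^0(X_0)$ is an abelian variety. Such a group acts with finite kernel on the Albanese variety of a resolution, and here the Albanese variety is a point.

The sheaf $T_{X_0}$ is reflexive. By the Enriques-Severi-Zariski lemma, $H^1(X_0,T_{X_0}(-m))=0$ for large $m$. Fix $x\in X_0^{reg}$. A general hypersurface section of large degree through $x$ is a normal surface, on which $T_{X_0}$ restricts to a reflexive sheaf with no sections. Cutting once more, we obtain a smooth complete intersection curve $\Sigma$ through $x$, with $H^0(\Sigma,T_{X_0}|_\Sigma)=0$. This curve avoids the singular locus, which has dimension at most one.

Perturbing the two equations, every point of $\mathcal{X}$ near $x$ lies on a curve $\Sigma'$ close to $\Sigma$ and contained in a fibre. The operator $\bar\partial$ on $T_{X_0}|_\Sigma$ is elliptic with zero kernel. So on all these curves we have a uniform estimate
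\[
\sup_{\Sigma'}|Z|\leq C\sup_{\Sigma'}|\bar\partial Z|
\]
for sections $Z$ of the relative tangent bundle. The forms $\bar\partial Z_j$ are bounded near $\Sigma$, which proves the claim.

\item By elliptic regularity, a subsequence of $Z_j$ converges to a vector field $Z$ on $X_0^{reg}$, with $\bar\partial Z=\kappa$. Hence the Kodaira-Spencer extension of $v$,
\[
0\to\mathcal{O}_{X_0}\to\mathcal{F}\to\Omega^1_{X_0}\to0,
\]
admits a retraction $\mathcal{F}\to\mathcal{O}_{X_0}$ over $X_0^{reg}$. Since $X_0$ is normal, the retraction extends to $X_0$. So the class of $v$ vanishes, contradicting the injectivity in Def. \ref{Def:immersed}. \qedhere
\end{enumerate}
\end{proof}

\begin{cor}\label{cor:finite}
If $\pi(D)$ is immersed, then $m_D\leq e_D$.
\end{cor}

\begin{proof}
Near a general point of $D=\{\zeta=0\}$, the definition of $m_D$ and item 1 of Thm. \ref{thm:CKS} give
\[
\omega^h\leq C|\zeta|^{2m_D}\,\big|\log|\zeta|\big|^{C}\,\Big|\frac{d\zeta}{\zeta}\wedge dw_1\wedge\dots\wedge dw_{h-1}\Big|^2 .
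\]
The coordinate on $\bar M$ is $z=\zeta^{e_D}=t^k$. Thus on $B$, the density of $\omega^h$ with respect to the Euclidean volume is at most $C|t|^{2km_D/e_D-2}|\log|t||^C$. By Lemma \ref{lem:Torelli} this cannot tend to zero, so $km_D\leq e_D$.
\end{proof}

\begin{proof}[Proof of Thm. \ref{thm:slope}]
The inequality is Prop. \ref{prop:slope}. If $M$ is non-cuspidal, then by Lemma \ref{lem:infinite} and Cor. \ref{cor:finite}, every boundary divisor with $D\cdot\lambda^{h-1}>0$ has $m_D\leq e_D$. So $R(M)=0$.
\end{proof}

\begin{proof}[Proof of Cor. \ref{cor:main}]
By Thm. \ref{thm:main} and \ref{thm:slope}, the function $\max(0,\log(1/\sys))$ has average at most $A_h$. It is therefore at most $A_h$ somewhere, and item 2 is Markov's inequality. By Mahler's criterion, the set $\{\sys\geq e^{-A_h}\}$ is compact in the moduli space of principally polarised abelian varieties. The map sending a Hodge structure to its Weil operator is proper, so the preimage of this set in the arithmetic quotient of the period domain is compact.
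\end{proof}

\section{Consequences for collapsing}\label{sec:collapsing}

The Hodge systole depends only on the complex structure. The two results below therefore apply to all K\"ahler classes at once.

\subsection{Volume of SYZ fibres}

Let $f:U\to B$ be a proper submersion from an open subset of $X$ to a $3$-manifold, and let $J_f$ be its Jacobian with respect to a smooth measure on $B$. We say $f$ has \emph{distortion at most $K$} if $\max J_f\leq K\min J_f$ on each fibre. This does not depend on the measure. A semiflat fibration has distortion $1$.

\begin{prop}\label{prop:fibre}
Let $X$ carry any K\"ahler metric. Suppose $f$ has distortion at most $K$, and its fibres have volume at most $V$ and are Poincar\'e dual to $\pm\gamma$, where $0\neq\gamma\in\Lambda$. Then
\[
V^2\geq K^{-1}\sys(X)^2\,\Vol(U).
\]
\end{prop}

\begin{proof}
Choose a harmonic $3$-form $\alpha$ with $\norm{\alpha}_{L^2}=1$ and $|Q(\gamma,\alpha)|=\norm{\gamma}$. By Cauchy-Schwarz, the average of $|\alpha|^2$ over each fibre is at least $\norm{\gamma}^2/V^2$. The coarea formula gives
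\[
1\geq\int_B\int_{f^{-1}(b)}\frac{|\alpha|^2}{J_f}
\geq\frac{\norm{\gamma}^2}{KV^2}\int_B\int_{f^{-1}(b)}\frac{1}{J_f}
=\frac{\norm{\gamma}^2\Vol(U)}{KV^2}. \qedhere
\]
\end{proof}

Special Lagrangian fibres are calibrated, so their class is nonzero. Cor. \ref{cor:main} now gives a uniform limit to the collapsing in the metric SYZ theorem.

\begin{cor}
Let $M$ be non-cuspidal and let $0<\delta<1$. Outside a subset of $M$ of Weil-Petersson proportion at most $\delta$, the following holds for every Ricci-flat K\"ahler metric. If a connected open subset $U$ carries a special Lagrangian fibration of distortion at most $K$, then the fibres have volume at least $e^{-A_h/\delta}\sqrt{\Vol(U)/K}$.
\end{cor}

\subsection{Product limits}

\begin{prop}
Let $X_j$ be CY threefolds, of arbitrary deformation types, with $\inf_j\sys(X_j)>0$. Suppose Ricci-flat K\"ahler metrics on the $X_j$ converge in the pointed smooth sense to a Riemannian product $\R^k\times P$, with $k\geq1$ and $P$ compact. Then the tangent space of the factor $\R^k$ contains a complex line, for any subsequential limit of the complex structures.
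\end{prop}

\begin{proof}
After passing to a subsequence, the complex structures and the unit length holomorphic volume forms $\Omega_j$ converge to parallel tensors. Let $\Omega$ be the limiting volume form. Suppose that $\R^k$ contains no complex line. Then $TP$ spans the whole tangent space over $\C$, so $k\leq3$ and $\Omega|_P\neq0$. This form is parallel on $P$, hence harmonic. So it has a nonzero period on some integral $3$-cycle $\Gamma\subset P$. For large $j$, the image of $\Gamma$ in $X_j$ has nonzero period, and is dual to a nonzero class $\gamma_j$ in the period lattice.

Let $\beta$ be a closed $(3-k)$-form on $P$ dual to $\Gamma$, and let $\psi\in C_c^\infty(\R^k)$ have integral one. For $T>0$, the compactly supported closed form
\[
T^{-k}\psi(x/T)\,dx_1\wedge\dots\wedge dx_k\wedge\beta
\]
is dual to $\pm\Gamma$, and has squared $L^2$-norm $CT^{-k}$. For large $j$ we can transplant it to $X_j$. Harmonic forms minimise the norm in their class, so $\limsup_j\norm{\gamma_j}^2\leq CT^{-k}$. Letting $T\to\infty$ contradicts the lower bound on $\sys(X_j)$.
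\end{proof}

This excludes the flat limit $(\C^*)^3$ of the SYZ picture, as well as the products $(\C^*)^2\times E$ and $\C^*\times P'$, where $E$ is an elliptic curve and $P'$ is a K3 surface or a complex $2$-torus.

\end{document}
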